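\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Gaussian proof of the polyhedral Gauss-Bonnet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Allendoerfer-Weil formula for compact Riemannian
polyhedral manifolds, in the generality obtained by Moroianu. We integrate the
Gaussian form of Mathai and Quillen over the union of the outer cones, and
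translate it by an outward vector field. The argument is the same in even and
odd dimensions, and for regular and non-regular polyhedral manifolds. We also
recover the identity for polyhedra of constant curvature and the formula for
the higher transgressions of the Pfaffian.
\end{abstract}
\maketitle

\section{Introduction}

On a compact surface $M$ with corners, the Gaussian curvature $K$, the geodesic
curvature $k$ of the boundary and the outer angles are related by
\[
2\pi\chi(M)=\int_M K\,\vol_g+\int_{\partial M}k\,d\ell+\sum_p\angle^\out(p).
\]
The right-hand side can be read as a single integral. Attach to $M$ the outer
normal half-line at each smooth boundary point, and the sector of outer normals
at each corner. The result is a piecewise smooth surface without boundary inside
$TM$. Since $\int_0^\infty re^{-r^2/2}dr=1$, the three terms are the integrals
over its pieces of
\[
K\,\vol_g,\qquad e^{-r^2/2}\,rk\,dr\,d\ell,\qquad e^{-r^2/2}\,r\,dr\,d\theta,
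\]
and these are restrictions of one closed $2$-form on $TM$.

We use this point of view to prove the Gauss-Bonnet formula on polyhedral
manifolds of any dimension. Let $\cF^{(l)}$ be the set of open faces of
codimension $l$. For a face $Y$ with curvature $R^Y$, second fundamental form
$A$ and bundle of outer unit normals $S^\out Y$, put
\[
I_{j,m}(Y)=\int_{S^\out Y}
\cB_Y\left[\left(R^Y-\tfrac12 g(A,A)\right)^{j}(A^*)^{m}\right]|dg|.
\]
The notation is that of \cite{Mor}, and is explained in Sections \ref{Sdf} and
\ref{Spm}.

\begin{theorem}[{\cite{AW}, \cite[Theorems 6.1 and 6.5]{Mor}}]\label{main}
Let $(M,g)$ be a compact Riemannian polyhedral manifold. If $\dim M=2n$, then
\[
(2\pi)^n\chi(M)=\int_M\Pf(R)+\sum_{l=1}^{2n}\sum_{k=\lceil l/2\rceil}^{n}
\frac{(-1)^l2^{k-1}(k-1)!}{(n-k)!\,(2k-l)!}
\sum_{Y\in\cF^{(l)}}I_{n-k,\,2k-l}(Y).
\]
If $\dim M=2n-1$, then, with $(-1)!!=1$,
\[
(2\pi)^n\chi(M)=\sum_{l=1}^{2n-1}\sum_{k=\lceil (l-1)/2\rceil}^{n-1}
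\frac{(-1)^{l-1}\pi\,(2k-1)!!}{(n-1-k)!\,(2k+1-l)!}
\sum_{Y\in\cF^{(l)}}I_{n-1-k,\,2k+1-l}(Y).
\]
\end{theorem}

Here $M$ need not be orientable and its corners need not be simplicial. Nor do
we assume that $M$ is \emph{regular}, i.e., that the closures of its faces are
polyhedral manifolds.

The paper is organized as follows. Section \ref{Sdf} constructs the closed
Gaussian form. In Section \ref{Spm} we prove that exact forms integrate to zero
over the union $\cC\subset TM$ of the outer cones. No combinatorics of faces is
needed, because in a chart the nearest-point map parametrizes all the cones at
once by a Euclidean space. We also extend there the Poincar\'e-Hopf theorem to
polyhedral manifolds. Theorem \ref{main} is proved in Section \ref{Sgb}: we
translate the Gaussian form by $tV$, where $V$ is an outward vector field, and
integrate over $\cC$. The result is independent of $t$, and yields the curvature
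terms at $t=0$ and the Euler characteristic as $t\to\infty$. Sections \ref{Scc}
and \ref{Str}, which are not needed for this proof, recover the two other
principal results of \cite{Mor}.

Besides calculus, transversality and the equations of Bianchi and Gauss, we
quote two textbook facts: the basic properties of the nearest-point map of a
convex set, and the Poincar\'e-Hopf theorem for manifolds with smooth boundary.
No case of the Gauss-Bonnet formula is assumed.

\subsubsection*{Historical note}
The proof of Allendoerfer and Weil \cite{AW} goes through subdivision, analytic
approximation, local isometric embeddings and Weyl's tube formula. Chern
\cite{Ch1,Ch2} found an intrinsic proof when the boundary is smooth or empty.
Moroianu \cite{Mor} carried Chern's method over to polyhedral manifolds. He uses
higher transgressions, a blow-up of the zeros of a vector field, and a Stokes
formula with multiplicities on an auxiliary polyhedral complex, and he reaches
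odd dimensions through the product with an interval.

There are related formulas for other singular spaces. Walter \cite{Wal} treated
locally convex sets, and Adler and Taylor \cite{AT} treated stratified manifolds
by averaging stratified Morse theory over Gaussian random functions. Closest to
our argument is the theory of normal cycles \cite{Za,Fu,AF,FW}, in which $\cC$
is the conic normal cycle of $M$. Fu \cite{Fu} obtains the Euler characteristic
of a compact subanalytic set by integrating Chern's forms over the set and its
normal cycle, which he constructs by geometric measure theory. Kashiwara's index
theorem \cite{Ka} for constructible sheaves expresses it as an intersection
number of the conic cycle with a section. Thus the principle that $\cC$ is a
cycle which determines $\chi(M)$ is well known, although we use no result from
these theories.

Our tools are also known. The Gaussian form and its concentration at the zeros
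of a vector field are due to Mathai and Quillen \cite{MQ}; we follow
\cite[\S1.6]{BGV}, rewritten in double forms. Br\"uning and Ma \cite{BM} use this
formalism on manifolds with smooth boundary. The parametrization of the normals
to a convex set is that of Minty \cite{Min}, and the function $f$ in Lemma
\ref{ph} is a standard Lyapunov function, cf.\ \cite{Con}. Our contribution is
to combine them into a direct proof. The saving comes from working in $TM$
rather than in the sphere bundle. The interior of $M$ is then a face like any
other, the form is smooth at the zeros of $V$, the only homotopy is a
translation, and all the constants are Gaussian moments.

\section{Double forms and the Gaussian form}\label{Sdf}

Let $E\to B$ be a real vector bundle of rank $d$ with a metric
$\langle\cdot,\cdot\rangle$, possibly indefinite, and a compatible connection
$\nabla$. We identify $E$ with $E^*$. \emph{Double forms} are elements of the
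spaces $\Omega^{p,q}=\Omega^p(B,\Lambda^qE^*)$, multiplied by the rule
\[
(\alpha\otimes a)(\beta\otimes b)=(\alpha\wedge\beta)\otimes(a\wedge b).
\]
The subalgebra $\bigoplus_p\Omega^{p,p}$ is commutative, so exponentials in it
obey the usual rules. It contains $\nabla s\in\Omega^{1,1}$ for every section
$s$ of $E$, and the curvature form $R\in\Omega^{2,2}$ defined by
\[
R(X,X')(e,e')=\langle e,R^\nabla(X,X')e'\rangle,\qquad R^\nabla=(d^\nabla)^2.
\]

Given a local orientation of $E$, the \emph{Berezin integral} $\cB$ sends
$\alpha\otimes\vol_E$ to $\alpha$, and vanishes on $\Omega^{p,q}$ for $q<d$. It
changes sign with the orientation, so its values are forms twisted by the
orientation bundle of $E$. Since $\vol_E$ is parallel,
$d\circ\cB=\cB\circ d^\nabla$. The \emph{Pfaffian} is $\Pf(R)=\cB[e^R]$. It
equals $\cB[R^n]/n!$ for $d=2n$, and is zero for odd $d$.

The \emph{Gaussian form} of a section $s$ is the $d$-form
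\[
U(s)=e^{-\langle s,s\rangle/2}\,\cB\left[e^{\nabla s+R}\right].
\]
Its construction commutes with pull-backs.

\begin{lem}[Mathai-Quillen]\label{closed}
The form $U(s)$ is closed.
\end{lem}

\begin{proof}
Set $\iota_s(\alpha\otimes a)=\alpha\otimes(s\lrcorner a)$ and
$D=d^\nabla+\iota_s$. For $\omega\in\Omega^{p,p}$ and $\omega'\in\Omega^{q,q}$,
\[
D(\omega\omega')=(D\omega)\omega'+(-1)^p\omega\,D\omega'
=(D\omega)\omega'+(D\omega')\omega.
\]
Hence $De^H=(DH)e^H$ for $H=-\frac12\langle s,s\rangle+\nabla s+R$. The Bianchi
identity $d^\nabla R=0$ and the skew-symmetry of $R^\nabla$ give
\[
d^\nabla H=-\langle s,\nabla s\rangle+R^\nabla s,\qquad
\iota_sH=\langle s,\nabla s\rangle-R^\nabla s,
\]
so $DH=0$. As $\cB\circ\iota_s=0$, we get
$dU(s)=\cB[d^\nabla e^H]=\cB[De^H]=0$.
\end{proof}

All our constants will come from the moments
$\gamma_q=\int_0^\infty r^{q-1}e^{-r^2/2}dr$, $q\geq1$:
\begin{equation}\label{mom}
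\gamma_{2k}=2^{k-1}(k-1)!,\qquad
\gamma_{2k+1}=\sqrt{\pi/2}\,(2k-1)!!,\qquad
\gamma_q\,\vol(S^{q-1})=(2\pi)^{q/2}.
\end{equation}

\section{Polyhedral manifolds}\label{Spm}

\subsection{Faces and outer cones}

A \emph{polyhedron} is a set $P\subset\bR^d$ with non-empty interior, defined by
finitely many inequalities $\alpha_i(x)\leq a_i$, where the $\alpha_i$ are
non-zero linear forms. A \emph{polyhedral manifold} $M$ of dimension $d$ is a
Hausdorff space with an atlas of charts onto relatively open subsets of
polyhedra, whose transition maps are smooth. A map or tensor on such a subset is
called smooth if it extends locally to a smooth one on an open set of $\bR^d$.
From now on $M$ is compact, $g$ is a smooth Riemannian metric on $M$, and
$\nabla$ is its Levi-Civita connection.

The initial velocities of smooth curves $[0,\epsilon)\to M$ starting at $x$ form
a convex cone $T_x^+M\subset T_xM$. In a chart, it is defined by
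$\alpha_i(w)\leq0$ for those $i$ with $\alpha_i(x)=a_i$. The \emph{depth} of $x$
is the codimension of the largest linear subspace of $T^+_xM$. The points of
depth $l$ form a manifold of dimension $d-l$, whose finitely many components are
the \emph{open faces} $Y\in\cF^{(l)}$. The points of positive depth form the
compact set $\partial M$.

For a face $Y$ with normal bundle $N_Y$, the \emph{outer cone} at $x\in Y$ is
\[
C^\out_xY=\{v\in T_xM;\ g(v,w)\leq0\text{ for all }w\in T^+_xM\}\subset N_xY.
\]
Let $C^\out Y\subset N_Y$ be the union of these cones and $S^\out Y$ its set of
unit vectors. We write $dv$ for the Euclidean measure on the fibers of $N_Y$, and
$|dg|$ for the induced measure on their unit spheres (the counting measure if
$l=1$). For $l=0$, $C^\out Y$ is the zero section over $Y$.

Let $A(X,X')$ be the normal component of $\nabla_XX'$, for $X,X'$ tangent to $Y$.
For $v\in N_xY$ we view $A^*(v)=g(v,A)$ as a double form of type $(1,1)$ on $Y$,
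and we set $g(A,A)=\sum_aA^*(\nu_a)^2$, where $(\nu_a)$ is an orthonormal basis
of $N_xY$. If $R_{|Y}$ is the restriction of all four arguments of $R$ to $TY$,
the Gauss equation is
\begin{equation}\label{gauss}
R_{|Y}=R^Y-\tfrac12g(A,A).
\end{equation}
The Berezin integral $\cB_Y$ of $TY$ turns double forms of top type into
densities on $Y$; when $Y$ is a point, $\cB_Y[1]=1$. Zeroth powers are always
$1$. In a chart, the faces lie in affine subspaces and $g$ extends smoothly. So
$Y$ has finite volume, $A$ is bounded, and the integrals $I_{j,m}(Y)$ converge.

\subsection{The Stokes formula on the outer cones}

A local orientation of $M$ orients the $d$-dimensional total space of $N_Y$,
through the identification
\[
T_{(x,0)}N_Y=T_xY\oplus N_xY=T_xM.
\]
For a $d$-form $\omega$ on the total space $TM$, twisted by the orientation
bundle of $M$, we may therefore set
\[
\int_\cC\omega=\sum_{l=0}^d\sum_{Y\in\cF^{(l)}}\int_{C^\out Y}\omega .
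\]

Over a chart with values in $P$, we use on $TM$ the coordinates
$(x,\xi)\in P\times\bR^d$, where $\xi=G(x)v$ and $G$ is the matrix of $g$. Then
$g(v,w)$ is the Euclidean product $\xi\cdot w$, so $v$ lies in the outer cone at
$x$ exactly when
\begin{equation}\label{normal}
\xi\cdot(y-x)\leq0\quad\text{for all }y\in P.
\end{equation}
This condition does not involve the metric. Over an open face $F$ of $P$ it
defines a product $F\times F^\out$, where $F^\out$ is a polyhedral cone in the
Euclidean normal space $F^\perp$.

We say that a form on $TM$ has \emph{Gaussian decay} if, locally uniformly in
$x$, its coefficients and their first derivatives are $O(e^{-c|\xi|^2})$ for some
$c>0$.

\begin{lem}\label{stokes}
If $\eta$ is a smooth twisted $(d-1)$-form on $TM$ with Gaussian decay, then
$\int_\cC d\eta=0$.
\end{lem}

\begin{proof}
By a partition of unity on $M$, we may assume that $\eta$ is supported over a
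compact subset of a chart domain, which we orient by the chart. Extend $\eta$ by
zero to $P\times\bR^d$.

Let $\rho(z)$ be the point of $P$ nearest to $z\in\bR^d$ for the Euclidean
distance. As for any closed convex set \cite[\S1.2]{Sch}, $\rho$ is
$1$-Lipschitz, and a point $x\in P$ equals $\rho(z)$ if and only if $\xi=z-x$
satisfies \eqref{normal}. In other words,
\[
\Psi:\bR^d\to\bigsqcup_F F\times F^\out,\qquad \Psi(z)=(\rho(z),z-\rho(z))
\]
is a bijection, with inverse $(x,\xi)\mapsto x+\xi$.

On each $F\times F^\perp$, the map $(x,\xi)\mapsto x+\xi$ is an affine open
embedding. We check that it preserves the orientation. At the zero section its
differential is $u+v\mapsto u+Gv$, where $u\in T_xY$ and $v\in N_xY$. This is
joined to the identity by the linear maps
\[
u+v\mapsto u+(1-t)v+tGv,\qquad 0\leq t\leq1.
\]
They are all injective, since the Euclidean product of the image with $Gv$ is
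$(1-t)g(v,v)+t\,Gv\cdot Gv$, which is positive unless $v=0$. Changing variables
on each $F\times F^\out$, we obtain
\[
\int_\cC d\eta=\int_{\bR^d}\Psi^*d\eta .
\]

Let $\rho_\epsilon$ be the convolution of $\rho$ with a non-negative mollifier.
It is smooth and $1$-Lipschitz, and takes values in $P$ by convexity. Put
$\Psi_\epsilon(z)=(\rho_\epsilon(z),z-\rho_\epsilon(z))$. The smooth forms
$\Psi_\epsilon^*\eta$ and $d\Psi_\epsilon^*\eta=\Psi_\epsilon^*d\eta$ are
$O(e^{-c'|z|^2})$ for some $c'>0$, uniformly in $\epsilon$, because on their
support $\rho_\epsilon(z)$ stays in a fixed compact set. Hence
$\int_{\bR^d}\Psi_\epsilon^*d\eta=0$. Outside finitely many hyperplanes $\rho$ is
locally affine, so there $\Psi_\epsilon^*d\eta\to\Psi^*d\eta$ as $\epsilon\to0$.
Dominated convergence finishes the proof.
\end{proof}

\subsection{Outward vector fields}

Call a smooth vector field $V$ on $M$ \emph{outward} if $-V_x$ lies in the
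interior of $T_x^+M$ for every $x\in\partial M$. Such a field does not vanish on
$\partial M$. A zero $p$ of $V$ is \emph{nondegenerate} if the linearization
$(\nabla V)_p$ is invertible.

\begin{lem}\label{ph}
There exists an outward vector field $V$ whose zeros are nondegenerate, and for
any such field
\[
\sum_{V(p)=0}\sgn\det(\nabla V)_p=\chi(M).
\]
\end{lem}

\begin{proof}
In a chart, the field $x\mapsto x-x_0$ is outward if $x_0$ is interior to $P$.
Being outward is a convex condition, so a partition of unity gives a global
outward field. Its zero set is a compact subset of $M\setminus\partial M$, and a
generic perturbation supported near this set makes the zeros nondegenerate.

When the boundary is smooth or empty, the identity is the classical
Poincar\'e-Hopf theorem \cite[\S6]{Mil}. We reduce to that case. Along a
trajectory of $-V$ through a boundary point $x$, the forms $\alpha_i$ with
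$\alpha_i(x)=a_i$ are strictly decreasing near $x$. So the flow $\varphi_t$ of
$-V$ is defined on $M$ for all $t\geq0$, and avoids $\partial M$ for $t>0$. The
compact set $Q=\varphi_1(M)$ is thus disjoint from $\partial M$. It contains the
zeros of $V$, and $\varphi_t(Q)\subset Q$. Choose a smooth function $\psi\geq0$
whose zero set is exactly $Q$, and put
\[
f=\int_0^1\psi\circ\varphi_t\,dt .
\]
Then $f$ also vanishes exactly on $Q$, and $Vf=\psi-\psi\circ\varphi_1=\psi$.

Fix $0<c<\min_{\partial M}f$. Since $Vf>0$ where $f=c$, the set $M'=\{f\leq c\}$
is a compact manifold with smooth boundary, along which $V$ points outward. It
contains all the zeros of $V$. Finally, $\varphi_t(M')\subset M'$ and
$\varphi_1(M)\subset M'$, so $\varphi_1$ is a homotopy inverse of the inclusion
$M'\subset M$. Thus $\chi(M')=\chi(M)$, and the classical theorem on $M'$ gives
the result.
\end{proof}

\section{The Gauss-Bonnet formula}\label{Sgb}

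\subsection{The formula on the outer cones}

\begin{theorem}\label{cones}
For every compact Riemannian polyhedral manifold $M$ of dimension $d$,
\begin{equation}\label{gb}
(2\pi)^{d/2}\chi(M)=\sum_{l=0}^d\sum_{Y\in\cF^{(l)}}\int_{C^\out Y}
e^{-|v|^2/2}\,\cB_Y\left[e^{R_{|Y}-A^*(v)}\right]dv .
\end{equation}
\end{theorem}

\begin{proof}
Pull back the tangent bundle, with its metric and connection, to the total space
$TM$, and let $s(v)=v$ be the tautological section. With $V$ as in Lemma
\ref{ph}, set
\[
U_t=U(s+tV),\qquad J(t)=\int_\cC U_t .
\]
In coordinates, each coefficient of $U_t$ is $e^{-|v+tV|^2/2}$ times a polynomial
of degree at most $d$ in $(t,\xi)$, depending smoothly on $x$.

\subsubsection*{The function $J$ is constant}
The translations $\tau_t(v)=v+tV$ are the flow of a vertical vector field
$\hat V$ on $TM$, and $U_t=\tau_t^*U_0$. By Cartan's formula and Lemma
\ref{closed},
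\[
\partial_tU_t=d(\hat V\lrcorner U_t).
\]
The forms $U_t$ and $\hat V\lrcorner U_t$ have Gaussian decay, uniformly for
bounded $t$. We may thus differentiate under the integral, and Lemma
\ref{stokes} gives $J'(t)=0$.

\subsubsection*{The limit as $t\to\infty$}
On $\partial M$ we have $|V|\geq\delta$ for some $\delta>0$. If $v$ is in the
outer cone at $x\in\partial M$, then $g(v,V)\geq0$, because $-V_x\in T_x^+M$.
Therefore
\[
|v+tV|^2\geq|v|^2+t^2\delta^2\qquad\text{for }t\geq0,
\]
and the faces of positive codimension contribute $O(t^de^{-t^2\delta^2/2})$ to
$J(t)$.

The rest of $\cC$ lies in the zero section, where $U_t$ restricts to
\[
U(tV)=e^{-t^2|V|^2/2}\left(t^d\det(\nabla V)+O(t^{d-1})\right)\vol_g .
\]
This tends to $0$ uniformly outside any neighborhood of the zeros of $V$. Around
a zero $p$, take normal coordinates $x$ on a ball where $|V(x)|\geq c|x|$ with
$c>0$, and let $L=(\nabla V)_p$. After the substitution $x=y/t$, dominated
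convergence shows that the integral over this ball tends to
\[
\int_{\bR^d}e^{-|Ly|^2/2}\det L\,dy=(2\pi)^{d/2}\sgn\det L .
\]
By Lemma \ref{ph}, $J(t)\to(2\pi)^{d/2}\chi(M)$.

\subsubsection*{The value at $t=0$}
Let $Y\in\cF^{(l)}$. Choose local orthonormal frames $e_1,\ldots,e_{d-l}$ of $TY$
and $\nu_1,\ldots,\nu_l$ of $N_Y$, and orient $M$ locally by $(e,\nu)$. On $N_Y$
we have $s=\sum v_a\nu_a$, where the $v_a$ are the fiber coordinates, so
\[
e^{\nabla s+R}=\exp\Big(R+\sum_av_a\nabla\nu_a\Big)\prod_a(1+dv_a\otimes\nu_a).
\]
A form of top degree on $N_Y$ contains every $dv_a$, and the exponential on the
right contains none of them. So only the term
$(dv_1\wedge\ldots\wedge dv_l)\otimes(\nu_1\wedge\ldots\wedge\nu_l)$ of the
product contributes to $U_0$. It annihilates every double form with some $\nu_a$
in its second factor. We may therefore replace $R$ and $\sum v_a\nabla\nu_a$ by
their tangential parts. These are $R_{|Y}$ and $-A^*(v)$, since
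$g(\nabla_X\nu_a,X')=-g(\nu_a,A(X,X'))$. Thus on $N_Y$
\[
U_0=e^{-|v|^2/2}\,\cB_Y\left[e^{R_{|Y}-A^*(v)}\right]
\wedge dv_1\wedge\ldots\wedge dv_l .
\]
As $N_Y$ is oriented by $\vol_Y\wedge dv_1\wedge\ldots\wedge dv_l$, the number
$J(0)$ is the right-hand side of \eqref{gb}.
\end{proof}

\subsection{From cones to spheres}

\begin{proof}[Proof of Theorem \ref{main}]
The faces of codimension $0$ contribute $\int_M\Pf(R)$ to \eqref{gb}. For
$l\geq1$, expand the exponential, apply \eqref{gauss}, and use polar coordinates
$dv=r^{l-1}dr\,|dg|$. Since $A^*(v)$ is linear in $v$, we get
\begin{equation}\label{spheres}
(2\pi)^{d/2}\chi(M)=\int_M\Pf(R)+\sum_{l=1}^d\ \sum_{2j+m=d-l}
\frac{(-1)^m\gamma_{l+m}}{j!\,m!}\sum_{Y\in\cF^{(l)}}I_{j,m}(Y),
\end{equation}
where $j,m\geq0$. For $d=2n$, write $j=n-k$ and $m=2k-l$. Then
$\gamma_{l+m}=2^{k-1}(k-1)!$ by \eqref{mom}, which gives the first formula. For
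$d=2n-1$ the Pfaffian vanishes. Write $j=n-1-k$ and $m=2k+1-l$, and multiply
\eqref{spheres} by $\sqrt{2\pi}$. Since
$\sqrt{2\pi}\,\gamma_{l+m}=\pi(2k-1)!!$, this gives the second formula.
\end{proof}

\section{Constant curvature and geodesic faces}\label{Scc}

Suppose that $M$ has constant sectional curvature $\kappa$ and totally geodesic
faces. In a chart, the outer cone along a face $Y$ is generated by the outer unit
normals of the adjacent hyperfaces. Each of these is parallel along its
hyperface, and by continuity along $Y$. So the measure $\angle^\out Y$ of
$S_x^\out Y$ does not depend on $x\in Y$. In codimension $0$ we set
$\angle^\out Y=\vol(S^{-1})=1$.

\begin{cor}[{\cite[Theorem 1.1]{Mor}}]
Under these assumptions,
\[
\frac{\chi(M)}2=\sum_{0\leq 2j\leq d}\ \sum_{Y\in\cF^{(d-2j)}}\kappa^j\,
\frac{\vol(Y)}{\vol(S^{2j})}\,\frac{\angle^\out Y}{\vol(S^{d-2j-1})}.
\]
\end{cor}

\begin{proof}
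We have $A=0$ and $R_{|Y}=\frac\kappa2g_Y^2$, where $g_Y$ is the induced metric
viewed as a double form. Faces of odd dimension therefore contribute nothing to
\eqref{gb}. If $\dim Y=2j$, then $g_Y^{2j}=(2j)!\,\vol_Y\otimes\vol_Y$, and
\eqref{mom} gives
\begin{align*}
\cB_Y\left[e^{R_{|Y}}\right]&=\kappa^j(2j-1)!!\,\vol_Y
=\frac{2(2\pi)^j\kappa^j}{\vol(S^{2j})}\,\vol_Y,\\
\int_{C_x^\out Y}e^{-|v|^2/2}dv
&=(2\pi)^{d/2-j}\frac{\angle^\out Y}{\vol(S^{d-2j-1})}.
\end{align*}
Substitute these in \eqref{gb} and divide by $2(2\pi)^{d/2}$.
\end{proof}

\section{Transgression forms}\label{Str}

The higher transgression formula of \cite{Mor} also follows from Lemma
\ref{closed}. Let $E\to B$ be as in Section \ref{Sdf}, of rank $2n$ and arbitrary
signature. Let $X$ be an oriented compact polyhedron of dimension $l$, and $W$ a
section of the pull-back of $E$ to $X\times B$ with $\langle W,W\rangle=1$. Its
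covariant derivative splits as $d^XW+\nabla W$ along the two factors. The
transgression of \cite[Definition 5.1]{Mor} is
\[
\cT_X^{(l+1)}=\sum_{l\leq2k+1\leq2n-1}\frac{2^kk!}{(n-1-k)!\,(2k+1-l)!\,l!}
\int_X\cB\left[W(d^XW)^l(\nabla W)^{2k+1-l}R^{n-1-k}\right].
\]
We integrate over $X$ with the differentials of $X$ written first, and we orient
$\partial X$ with the outer normal first.

\begin{theorem}[{\cite[Theorem 5.2]{Mor}}]
If $X$ is a point, then $d\cT_X^{(1)}=-\Pf(R)$. For $l\geq1$,
\[
d\cT_X^{(l+1)}=(-1)^{l+1}\cT^{(l)}_{\partial X},
\]
where $\cT^{(l)}_{\partial X}$ is the sum over the oriented hyperfaces of $X$.
\end{theorem}

The sign depends on our conventions. It becomes $-1$ for every $l$, as written in
\cite{Mor}, if $\partial X$ is oriented with the inner normal last.

\begin{proof}
On $\bR\times X\times B$, write $U(rW)=a_r+dr\wedge b_r$, where
\[
a_r=e^{-r^2/2}\,\cB\left[e^{r(d^XW+\nabla W)+R}\right],\qquad
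b_r=e^{-r^2/2}\,\cB\left[We^{r(d^XW+\nabla W)+R}\right].
\]
By Lemma \ref{closed}, $\partial_ra_r=db_r$ on $X\times B$. So
$\Theta=\int_0^\infty b_r\,dr$, which is Chern's transgression form, satisfies
$d\Theta=-a_0=-\Pf(R)$. Expanding the exponential and using
$\gamma_{2k+2}=2^kk!$, we find $\cT_X^{(l+1)}=\int_X\Theta$, and likewise for the
hyperfaces. This settles the case $l=0$. For $l\geq1$ we have $\int_X\Pf(R)=0$,
because $\Pf(R)$ is pulled back from $B$. The Stokes formula on $X$ then gives
\[
0=\int_Xd\Theta=\int_{\partial X}\Theta+(-1)^l\,d\int_X\Theta.\qedhere
\]
\end{proof}

\section{Closing remarks}

The proof of Theorem \ref{cones} does not use that $\nabla$ is torsion-free.
Formula \eqref{gb} therefore holds for every metric connection on $TM$, with
$A(X,X')$ still defined as the normal component of $\nabla_XX'$.

At the end of \cite{Mor}, Moroianu considers deriving the formula from thin
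neighborhoods of $M$, and points out the difficulty of separating the
contributions of the faces in the limit. The set $\cC$ plays the role of such a
neighborhood, placed in $TM$. It is already divided according to the faces, and
the Gaussian weight makes it unnecessary to shrink it.

\end{document}
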